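\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bs{\backslash}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\be{\mathbf{e}}
\def\br{\mathbf{r}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\fg{\mathfrak{g}}
\def\fl{\mathfrak{l}}
\def\fu{\mathfrak{u}}
\def\fz{\mathfrak{z}}
\def\fS{\mathfrak{S}}
\def\tA{\tilde A}
\def\ol{\overline}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\re{\operatorname{Re}}

\begin{document}

\title{On the definability of Kato--Nakayama--Usui spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

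\begin{abstract}
We prove that the Kato--Nakayama--Usui partial compactification of an arithmetic Hodge variety is definable in $\bR_{\mathrm{an,exp}}$ for every weak fan with finitely many orbits of cones, and that extended period maps are definable. This answers a question of Deng, who treated fans of rays in the pure case. The result also holds for mixed period domains. The main step is a reduction theorem which is uniform along the non-compact boundary strata.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec01}

\subsection{Motivation}

Two theories describe a period map $\Phi:B\to\Gamma\bs D$ at infinity. The first, due to Kato--Usui and Kato--Nakayama--Usui (KNU) \cite{KU09,KNU13}, adds nilpotent orbits to $\Gamma\bs D$. It produces moduli spaces $\Gamma\bs D_\Sigma$ of logarithmic Hodge structures. These are the local models for the generalized toroidal completions of Deng and Tsimerman \cite{DT25}. The second is o-minimal geometry. Hodge varieties and period maps are definable \cite{BKT20,BBKT24}, and this led to the algebraicity of period images and to their Baily--Borel compactifications \cite{BBT23,BFMT25}.

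One would like the first theory to live inside the second. Each stratum of $\Gamma\bs D_\Sigma$ is known to be definable, but there are two obstacles to gluing the strata. They are not compact, so a finite atlas requires control which is uniform at infinity. Moreover $\Gamma\bs D_\Sigma$ carries the strong topology, which in general is neither locally compact nor metrizable. Deng \cite{Den26} overcame these obstacles when $D$ is pure and all cones have dimension at most one, and asked whether the result holds for cones of higher dimension.

\subsection{The main result}

We answer this question positively. The precise statements are Theorems \ref{Thm:Main} and \ref{Thm:Mixed}.

\begin{theorem}
Let $D$ be a pure or mixed period domain, $\Gamma$ a neat arithmetic group, and $\Sigma$ a strongly compatible weak fan with finitely many $\Gamma$-orbits. Then $\Gamma\bs D_\Sigma$ has a unique definable structure inducing the standard one on each stratum. Extended period maps of algebraic varieties are definable for this structure.
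\end{theorem}

The proof avoids new estimates in several variables. By a continuity theorem of Kato and Usui, the Hodge metrics near one boundary point accumulate on a compact subset of the Borel--Serre space. We use the action of the centralizer of the cone to show that these subsets stay in one compact set as the point runs over a fundamental set of its stratum. A one-variable criterion transfers this bound to all intermediate strata. Finally, we show that the strong interior of a definable set is definable. This lets us replace the neighborhoods given by continuity with definable ones.

\subsection{Structure of the paper}

Section \ref{Sec02} states the results and compares them with earlier work. Section \ref{Sec03} reviews the Hodge theory and reduction theory we need. The uniform reduction theorem is proved in Section \ref{Sec04}, and the strong topology is studied in Section \ref{Sec05}. We construct the atlas in Section \ref{Sec06} and treat mixed period domains in Section \ref{Sec07}.

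\section{Background and the main results}\label{Sec02}

\subsection{Overview}

Throughout, \emph{definable} means definable in $\bR_{\mathrm{an,exp}}$.

\subsubsection{The classical case}
For Siegel spaces and the other classical domains, the toroidal compactifications of \cite{AMRT10} are KNU spaces. They are compact analytic spaces, so they have finite definable atlases. The comparison with the structure on $\Gamma\bs D$ is read off from Siegel domain coordinates.

\subsubsection{General period domains}
In general a boundary point must satisfy Griffiths transversality, and the local models acquire slits. They have the form
\begin{equation}\label{Eqn:slit}
S=\{x\in \mathcal X:\ x\in A_\rho\Rightarrow x\in B_\rho\ \text{ for all }\rho\},
\end{equation}
where $\mathcal X$ is an affine variety and $A_\rho,B_\rho$ are finitely many closed subvarieties. The \emph{strong topology} on $S$ is the finest one making continuous every analytic map to $\mathcal X$ with image in $S$. The structure sheaf of $S$ is the inverse image of $\cO_{\mathcal X}^{\mathrm{an}}$.

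\begin{definition}
A \emph{definable atlas} on a logarithmic manifold is a finite open cover together with isomorphisms of its members onto definable, strongly open subsets of sets \eqref{Eqn:slit}, such that the transition maps have definable graphs. Two definable atlases are equivalent if their union is one.
\end{definition}

\subsection{Main results}

Let $D$ be a pure period domain. The strata of $\Gamma\bs D_\Sigma$ and their standard definable structures are recalled in Section \ref{Sec03}.

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be a neat arithmetic group and let $\Sigma$ be a weak fan, strongly compatible with $\Gamma$, with finitely many $\Gamma$-orbits.
\begin{enumerate}
\item The space $\Gamma\bs D_\Sigma$ has a definable atlas for which every stratum is definable and inherits its standard structure. Such an atlas is unique up to equivalence.
\item Let $\ol B$ be smooth projective, let $\ol B-B$ be a simple normal crossing divisor, and let $\Phi:B\to\Gamma\bs D$ be a period map. Let $B'\supset B$ be a Zariski open subset of $\ol B$ on which $\Phi$ extends to a morphism of logarithmic manifolds $\ol\Phi:B'\to\Gamma\bs D_\Sigma$. Then $\ol\Phi$ is definable.
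\end{enumerate}
\end{theorem}

The transition maps are biholomorphic on each stratum. Hence $\Gamma\bs D_\Sigma$ is a definable locally analytically constructible space in the sense of \cite[Def.~1.2]{Den26}.

\begin{theorem}\label{Thm:Mixed}
Theorem \ref{Thm:Main} also holds for classifying spaces of graded-polarized mixed Hodge structures and period maps of admissible variations.
\end{theorem}

\subsection{Applications and related works}

\subsubsection{Algebraicity}
The definable Chow theorem now applies across the boundary, without any compactness assumption.

\begin{corollary}
In the setting of either theorem, let $\mathfrak M\subset\Gamma\bs D_\Sigma$ be a closed definable subset which is locally the zero set of sections of the structure sheaf. Then $\ol\Phi^{-1}(\mathfrak M)$ is algebraic. For two extended period maps, the locus $\{\ol\Phi_1=\ol\Phi_2\}\subset B_1'\times B_2'$ is algebraic.
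\end{corollary}

\begin{proof}
Both sets are definable. They are closed analytic subsets, since $\Gamma\bs D_\Sigma$ is Hausdorff and the maps are holomorphic in charts. They are therefore algebraic by \cite{PS09}.
\end{proof}

\subsubsection{Comparison with \cite{Den26}}
For fans of rays, Theorem \ref{Thm:Main} is due to Deng \cite[Thms.~1.5, 1.6]{Den26}. The general case is posed in \cite[\S1.1]{Den26}. We keep his overall plan: find neighborhoods controlled by Siegel sets, slice the period torsor, and cut the slices into injective charts. The three steps are carried out differently. Theorem \ref{Thm:Reduction} replaces his uniform one-variable estimates, Proposition \ref{Prop:Slices} his Schubert slices, and Proposition \ref{Prop:Charts} his chart lemma. The idea of applying the Orr--Schnell theorem to the centralizer of a cone comes from \cite{DR23} and is also used in \cite{Den26}.

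\subsubsection{Relation with \cite{DT25} and \cite{LS26}}
Deng and Tsimerman use the definability of single strata to prove that their limiting fibers are compact. Liu and Shen \cite{LS26} have since shown that the resulting completion can be chosen projective. Those results concern one period image, whereas ours concern the ambient moduli space.

\subsection{A remark on the hypotheses}

We take the weak fan as given and prove nothing about its existence. It is known to exist for period maps of curves, and of surfaces with neat monodromy \cite{DR23}. Theorem \ref{Thm:Reduction} concerns a single cone and needs no fan.

\section{Hodge theory background}\label{Sec03}

\subsection{Nilpotent orbits and splittings}

Fix a polarized lattice $(V_\bZ,Q)$, with isometry group $G$, Lie algebra $\fg$, period domain $D$ and compact dual $\check D$. A \emph{cone} is a closed, sharp, rational polyhedral cone $\sigma\subset\fg_\bR$ of commuting nilpotent elements. We write $\sigma^\circ$ for its relative interior and $\sigma_\bR,\sigma_\bC$ for its spans. Let $\tA(\sigma)\subset\check D$ be the semialgebraic set of $F$ such that $(\sigma,F)$ is a nilpotent orbit, and put $A(\sigma)=\exp(\sigma_\bC)\bs\tA(\sigma)$. We discard cones for which these sets are empty.

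Let $W=W(\sigma)$ be the monodromy weight filtration, centered at $0$ \cite{CK82}. For $F\in\tA(\sigma)$ the pair $(W,F)$ is, up to a shift, a mixed Hodge structure. Let $(W,\hat F)$ be its $\mathfrak{sl}_2$-splitting and $\hat Y(F)\in\fg_\bR$ the corresponding grading of $W$. We use the following facts from \cite[Thm.~5.13]{Sch73} and \cite[\S3 and Lemma 6.60]{CKS86}.
\begin{enumerate}
\item[(S1)] The splitting is semialgebraic, functorial, and compatible with tensor constructions. It maps $\tA(\sigma)$ to itself, and $e^{iN}F$ has the same splitting as $F$ for $N\in\sigma_\bR$.
\item[(S2)] We have $F=e^{\xi}\hat F$, where $\xi\in W_{-2}\fg_\bC$ centralizes $\sigma$ and is purely imaginary modulo $W_{-3}\fg_\bC$.
\item[(S3)] Let $N\in\sigma^\circ$. Then $e^{iN}\hat F\in D$, and the eigenspaces of $\hat Y=\hat Y(F)$ are orthogonal for its Hodge metric. For $y\gg0$,
\[
e^{iyN}F=g(y)\,y^{-\hat Y/2}e^{iN}\hat F,
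\]
where $g(y)=1+\sum_{k\ge1}g_ky^{-k}\in G(\bR)$ converges and $g_k\in W_{k-1}\mathrm{End}(V_\bR)$.
\end{enumerate}
For (S2), recall that $F=e^{i\delta}e^{-\zeta}\hat F$ with $\delta$ real and $\zeta_{-1,-1}=0$.

\subsection{Siegel sets}

For a reductive $\bQ$-group $H$, let $X_H$ be the quotient of $H(\bR)$ by a maximal compact subgroup. A subset of $X_H$ is \emph{Siegel-bounded} if it lies in finitely many Siegel sets.

For $H=\GL(V)$, the space $X_H$ consists of inner products. A set of them is Siegel-bounded if there are a constant $C$ and finitely many ordered rational bases such that, for each member, one of these bases $(e_i)$ has Gram--Schmidt vectors satisfying
\begin{equation}\label{Eqn:GS}
e_i^*=e_i+\sum_{j<i}c_{ij}e_j,\qquad |c_{ij}|\le C,\qquad \|e_i^*\|\le C\|e_{i+1}^*\|.
\end{equation}

\begin{theorem}[{\cite{Orr18}, \cite[Thm.~1]{OS23}, \cite[Prop.~28.1]{BGST23}}]\label{Thm:Orr}
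Let $H\subset H'$ be reductive $\bQ$-groups, and embed $X_H$ in $X_{H'}$ using a Cartan involution of $H'$ which preserves $H$. A subset of $X_H$ is Siegel-bounded if and only if it is Siegel-bounded in $X_{H'}$.
\end{theorem}

Put $X=X_G$. The Hodge metric gives a map $D\to X$, which we suppress from the notation. Let $\ol X=\bigsqcup_Pe(P)$ be the Borel--Serre space, where $P$ runs over rational parabolic subgroups, with unipotent radicals $U_P$. We recall the following from \cite{BS73}.
\begin{enumerate}
\item[(B1)] A subset of $X$ is Siegel-bounded if and only if it is relatively compact in $\ol X$. A compact subset of $\ol X$ meets finitely many faces.
\item[(B2)] The group $P(\bR)$ acts continuously on the open corner $\bigsqcup_{P'\supset P}e(P')$, and $U_P(\bR)$ acts continuously on $\ol{e(P)}$.
\item[(B3)] Suppose $x_k\in X$ converges to a point of $e(P)$. The norm of $\xi\in\fg_\bR$ at $x_k$ is bounded exactly when $\xi\in\mathrm{Lie}\,P$. It tends to zero exactly when $\xi\in\mathrm{Lie}\,U_P$.
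\end{enumerate}

\subsection{The boundary strata}\label{Sec:Strata}

Let $Z(\sigma)\subset G$ be the centralizer of $\sigma$. Its Lie algebra $\fz$ lies in $W_0\fg$. Put $\fu=\fz\cap W_{-1}\fg$ and $U=\exp\fu$. The gradings of $W$ in $\fg_\bR$ which act by $-2$ on $\sigma$ form a rational affine space, on which $U(\bR)$ acts simply transitively. Fix a rational one, $Y$, and let $L$ be the identity component of its centralizer in $Z(\sigma)$. Then $Z(\sigma)^\circ=L\ltimes U$.

A split point $F_0\in\tA(\sigma)$ with $\hat Y(F_0)=Y$ is determined by its Hodge circle $S^1\to L(\bR)$. Nearby circles are conjugate, and a semialgebraic set has finitely many components. So these points form finitely many $L(\bR)^+$-orbits; compare \cite{KP16}. For such $F_0$ and $N\in\sigma^\circ$, the algebra $\fl=\mathrm{Lie}\,L$ is a Hodge substructure of $(\fg,e^{iN}F_0)$. Its Weil operator $\theta_L$ is a Cartan involution which does not depend on $N$. Thus $L$ is reductive. Its center has type $(0,0)$, hence is compact, and $L(\bC)F_0$ is a flag variety.

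Fix a rational $N\in\sigma^\circ$. Let $\bar h_F$ be the metric on $\Gr^WV_\bR$ induced by the Hodge metric of $e^{iN}\hat F$.

\begin{definition}\label{Def:Tame}
A subset $T\subset\tA(\sigma)$ is \emph{tame} if $\{\hat Y(F):F\in T\}$ is bounded and $\{\bar h_F:F\in T\}$ is Siegel-bounded for $\prod_k\GL(\Gr^W_kV)$.
\end{definition}

If $\hat F=u\ell F_0$ with $u\in U(\bR)$ and $\ell\in L(\bR)^+$, then $\hat Y(F)=uYu^{-1}$ and $\bar h_F=\ell\bar h_{F_0}$. By Theorem \ref{Thm:Orr}, $T$ is tame if and only if $\hat T=\{\hat F:F\in T\}$ lies in finitely many sets
\begin{equation}\label{Eqn:Tame}
\omega\,\fS\,F_0,
\end{equation}
where $\omega\subset U(\bR)$ is compact and $\fS\subset L(\bR)^+$ has Siegel-bounded image in $X_L$, with base point $\theta_L$. In particular tameness does not depend on $N$, and every tame set lies in a semialgebraic tame set. A subset of $D=\tA(0)$ is tame when its image in $X$ is Siegel-bounded.

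Let $\Gamma\subset G(\bZ)$ be neat and arithmetic. By neatness, the stabilizer of $\sigma$ is $\Gamma^\sigma=\Gamma\cap Z(\sigma)$. By reduction theory some tame set surjects onto $\Gamma^\sigma\bs A(\sigma)$. This quotient is a finite union of mixed Hodge varieties. Its \emph{standard structure} \cite[Thm.~6.4]{BBKT24} is the structure of definable manifold for which $T\to\Gamma^\sigma\bs A(\sigma)$ is definable for every semialgebraic tame $T$. For $\sigma=0$ it is the structure of \cite{BKT20}.

\subsection{The construction of Kato--Nakayama--Usui}

A \emph{weak fan} $\Sigma$ is a set of cones, closed under taking faces, such that $\sigma^\circ\cap\tau^\circ\neq\emptyset$ and $\tA(\sigma)\cap\tA(\tau)\ne\emptyset$ together imply $\sigma=\tau$. It is \emph{strongly compatible} with $\Gamma$ if it is $\Gamma$-stable and each $\sigma$ is generated by the logarithms of $\Gamma(\sigma)=\Gamma\cap\exp\sigma$. Put $D_\Sigma=\bigsqcup_{\sigma\in\Sigma}A(\sigma)$. The strata of $\Gamma\bs D_\Sigma$ are the spaces $\Gamma^\sigma\bs A(\sigma)$. We write $D_\sigma$ for the space attached to the fan of faces of $\sigma$.

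Let $\mathrm{toric}_\sigma$ be the affine toric variety of $\sigma$ for the lattice $\log\Gamma(\sigma)^{\mathrm{gp}}$. Let $\be$ be the exponential map from $\sigma_\bC$ to its torus, with this lattice as kernel. For a face $\tau$ and $N\in\tau^\circ$, put $0_\tau=\lim_{y\to\infty}\be(iyN)$. Every point of $\mathrm{toric}_\sigma$ has the form $\be(z)0_\tau$ for a unique face $\tau$. Define subsets of $\mathrm{toric}_\sigma\times\check D$ by
\begin{align*}
\tilde E_\sigma&=\{(\be(z)0_\tau,F):\ NF^p\subset F^{p-1}\text{ for all }p\text{ and }N\in\tau\},\\
E_\sigma&=\{(\be(z)0_\tau,F):\ e^zF\in\tA(\tau)\}.
\end{align*}
They carry the strong topology, and $a\in\sigma_\bC$ acts on them by $a\cdot(q,F)=(\be(a)q,e^{-a}F)$.

\begin{theorem}[{\cite[Thm.~A]{KU09}, \cite[\S2.5]{KNU13}}]\label{Thm:KNU}
The set $E_\sigma$ is open in $\tilde E_\sigma$. The map
\[
E_\sigma\to\Gamma(\sigma)^{\mathrm{gp}}\bs D_\sigma,\qquad(\be(z)0_\tau,F)\mapsto(\tau,\exp(\tau_\bC)e^zF),
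\]
is a $\sigma_\bC$-torsor of logarithmic manifolds. If $\Sigma$ is a weak fan strongly compatible with the neat group $\Gamma$, then $\Gamma\bs D_\Sigma$ is a Hausdorff logarithmic manifold, and $\Gamma(\sigma)^{\mathrm{gp}}\bs D_\sigma\to\Gamma\bs D_\Sigma$ is a local isomorphism for every $\sigma\in\Sigma$.
\end{theorem}

\section{Uniform reduction along the boundary}\label{Sec04}

The goal of this section is the following theorem.

\begin{theorem}\label{Thm:Reduction}
Let $T\subset\tA(\sigma)$ be tame and $\Omega\subset\sigma_\bR$ compact. There are an open set $\mathcal U\subset E_\sigma$ containing $\{0_\sigma\}\times T$ and tame sets $T_\tau\subset\tA(\tau)$, one for each face $\tau$ of $\sigma$, such that
\[
(\be(z)0_\tau,F)\in\mathcal U\ \text{ and }\ \re z\in\Omega\quad\Longrightarrow\quad e^zF\in T_\tau.
\]
\end{theorem}

\subsection{A one-variable criterion}

Let $N\in\tau^\circ$ be rational and $F\in\tA(\tau)$. An \emph{$N$-ray with limit $F$} is a path $y\mapsto e^{iyN}\psi(e^{-2\pi y})$, where $z\mapsto e^{zN}\psi(e^{2\pi iz})$ is the lifted period map of a variation on a small punctured disk and $\psi(0)=F$. The nilpotent orbit, with $\psi$ constant, is an example.

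\begin{lemma}\label{Lem:Ray}
Let $T_0\subset D$ be tame. The set of $F\in\tA(\tau)$ which are limits of $N$-rays lying eventually in $T_0$ is tame.
\end{lemma}

\begin{proof}
Fix such a ray, and let $h_y$ be its Hodge metric. Let $h$ be the Hodge metric of $e^{iN}\hat F$, and put $\hat Y=\hat Y(F)$. By (S3), the component of weight $j$ of $y^{\hat Y/2}g(y)y^{-\hat Y/2}-1$ is $O(y^{-1-|j|/2})$. Replacing the nilpotent orbit by the ray introduces only exponentially small errors. Hence, for eigenvectors $v,v'$ of $\hat Y$ of weights $k,k'$,
\[
y^{-(k+k')/2}h_y(v,v')=h(v,v')+O(y^{-1-|k-k'|/2}).
\]
Estimates of this shape are preserved by block Gram--Schmidt orthogonalization. After undoing the scaling, they show that the $h_y$-orthogonal splitting of $W$ differs from $\hat Y$ by $O(y^{-1})$. They also show that $y^{-k}\Gr_kh_y$ tends to $\bar h_F$ on $\Gr^W_k$, and that $h_y(v,v)\asymp y^k$ for $v\in W_k- W_{k-1}$. The implied constants here may depend on $F$.

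By Theorem \ref{Thm:Orr}, there are a constant $C$ and finitely many bases, depending only on $T_0$, such that one basis $(e_i)$ satisfies \eqref{Eqn:GS} for a sequence $y\to\infty$. Along this sequence the basis is uniformly almost orthogonal, and its lengths increase up to a constant factor. So each $W_k$ is spanned by an initial segment of the basis. The orthogonal splitting of $W$ is then spanned by the $e_i^*$, and is bounded in terms of $C$ and the basis. The metrics $\Gr_kh_y$ satisfy \eqref{Eqn:GS} for the induced bases. These conditions are closed and invariant under scaling. In the limit they bound $\hat Y(F)$ and $\bar h_F$ independently of $F$.
\end{proof}

\subsection{Limit sets in the Borel--Serre space}

Let $F\in\tA(\sigma)$, and let $N_1,\dots,N_n\in\sigma$ have sum in $\sigma^\circ$. Put $W^j=W(N_1+\dots+N_j)$ and $\hat F_n=\hat F$. For $j<n$, let $\hat F_j$ be the splitting of $(W^j,e^{iN_{j+1}}\hat F_{j+1})$. The gradings $\hat Y_j$ of $(W^j,\hat F_j)$ commute, and
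\[
\br(t)=t_1^{-\hat Y_1/2}\cdots t_n^{-\hat Y_n/2}\,e^{iN_1}\hat F_1\in D\qquad(t_j>0)
\]
is the torus orbit of the associated $\mathrm{SL}_2$-orbit \cite{CKS86}. Let $\beta(F)\subset\ol X$ be the set of limit points of $\br(t)$ as all $t_j\to\infty$, taken over all such tuples $(N_j)$. By construction, $\beta(F)$ depends only on $\hat F$.

Let $E^\sharp_\sigma\subset E_\sigma$ be the closed set of points $(\be(iy)0_\tau,F)$ with $y\in\sigma_\bR$.

\begin{theorem}[Kato--Usui]\label{Thm:CKS}
Every sequence $\br(t)$ with all $t_j\to\infty$ has a convergent subsequence in $\ol X$, and $\beta(F)$ is compact. For every open $\cN\supset\beta(F)$, the point $(0_\sigma,F)$ has a neighborhood in $E_\sigma^\sharp$ in which all points $(\be(iy),F')$ satisfy $e^{iy}F'\in\cN$.
\end{theorem}

This is a restatement of part of the fundamental diagram of \cite[Chap.~5]{KU09}:
\[
E^\sharp_\sigma\longleftarrow E^\sharp_{\sigma,\mathrm{val}}\longrightarrow D_{\mathrm{SL}(2)}\longleftarrow D_{\mathrm{SL}(2),\mathrm{val}}\longrightarrow\ol X .
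\]
The leftward arrows are proper and surjective. The rightward arrows are continuous, the first by \cite[Thm.~5.4.4]{KU09}. The fiber over $(0_\sigma,F)$ maps onto the set of $\mathrm{SL}_2$-orbits above \cite[Thm.~5.4.3]{KU09}. The fiber over an $\mathrm{SL}_2$-orbit consists of the limit points of its torus orbit. The last assertion of the theorem follows because proper maps are closed.

\begin{prop}\label{Prop:Compact}
If $T\subset\tA(\sigma)$ is tame, then $\bigcup_{F\in T}\beta(F)$ is relatively compact in $\ol X$.
\end{prop}

\begin{proof}
We may assume that $T=\omega\fS F_0$, as in \eqref{Eqn:Tame}.

\smallskip
\noindent\textit{Step 1: Equivariance.}
Let $b\in\beta(F_0)\cap e(P)$ be a limit of points $\br(t)$. An element of $\fz$ preserves every $W^j$, so its norm at $\br(t)$ is bounded. An element of $\fu$ also lowers $W^n=W$, so its norm tends to zero. By (B3),
\[
Z(\sigma)^\circ\subset P,\qquad U\subset U_P.
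\]
For $g\in Z(\sigma)(\bR)^+$, the torus orbits of $gF_0$ are the $g$-translates of those of $F_0$. By (B2), $\beta(gF_0)=g\beta(F_0)$, and $g$ preserves each face met by $\beta(F_0)$.

\smallskip
\noindent\textit{Step 2: The reductive part.}
Let $X'\subset X$ be the set of Cartan involutions which restrict to $\theta_L$ on $\fl$. The product of two of them is $\mathrm{Ad}(e^{2\xi})$, where $\xi$ is symmetric and $e^\xi$ conjugates one to the other. This product is trivial on $\fl$, so $\xi$ centralizes $\fl$. Thus $X'=X_{L'}$, where $L'$ is the connected centralizer of $L$ in $G$. The $\bQ$-group $LL'$ is reductive and stable under these involutions. As $L\cap L'$ has compact real points, the symmetric space of $LL'$ is $X_L\times X'$.

We claim that all torus orbits of $F_0$ lie in $X'$. Give $\fl$ its Hodge structure of weight zero from $F_0$. It is killed by $\sigma$ and lies in every $W^j_0\fg$. By (S1) and descending induction, $\fl\to(\fg,W^j,\hat F_j)$ is a morphism of mixed Hodge structures for each $j$. So every $\hat Y_j$ centralizes $\fl$, and $\fl\to(\fg,\br(t))$ is a morphism of Hodge structures. This proves the claim.

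Choose a relatively compact open set $\cN_0\supset\beta(F_0)$. By the claim, $\beta(F_0)$ lies in the closure of $X'\cap\cN_0$. By Theorem \ref{Thm:Orr}, the set $X'\cap\cN_0$ is Siegel-bounded for $L'$. Then $\fS\cdot(X'\cap\cN_0)$ is Siegel-bounded for $LL'$, and hence for $G$ by the same theorem. Its closure $\mathcal K\subset\ol X$ is compact. By Step 1, it contains $\beta(\ell F_0)$ for all $\ell\in\fS$.

\smallskip
\noindent\textit{Step 3: The unipotent part.}
The set $\beta(F_0)$ meets finitely many faces $e(P_i)$, and $\omega\subset U_{P_i}(\bR)$ for each of them. For $u\in\omega$ and $\ell\in\fS$ we obtain
\[
\beta(u\ell F_0)\subset\bigcup_i\omega\cdot\bigl(\mathcal K\cap\ol{e(P_i)}\bigr).
\]
The right side is compact by (B2).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Reduction}}

The set $\exp(\Omega)T$ is tame. By Proposition \ref{Prop:Compact}, a relatively compact open set $\cN\subset\ol X$ contains $\beta(F)$ for all $F\in\exp(\Omega)T$. Let $T_0\subset D$ be the preimage of $\cN$. It is tame by (B1). Theorem \ref{Thm:CKS} gives an open set $\mathcal U^\sharp\subset E^\sharp_\sigma$ containing $\{0_\sigma\}\times\exp(\Omega)T$, in which all points $(\be(iy),F)$ satisfy $e^{iy}F\in T_0$. Using the action of $\sigma_\bR$ on $E_\sigma$, put
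\[
\mathcal U=E_\sigma-\Omega\cdot(E^\sharp_\sigma-\mathcal U^\sharp).
\]
This set is open because $\Omega$ is compact, and it contains $\{0_\sigma\}\times T$. If $(\be(x+iy),F)\in\mathcal U$ and $x\in\Omega$, then $(\be(iy),e^xF)\in\mathcal U^\sharp$. Hence $e^{x+iy}F\in T_0$. This proves the theorem for $\tau=0$.

For $\tau\neq0$, fix $N\in\tau^\circ$ with $e^N\in\Gamma$. Suppose $(\be(z)0_\tau,F)\in\mathcal U$ and $\re z\in\Omega$. The path $(\be(z+iyN),F)$ is a radius of an analytic disk in $\tilde E_\sigma$ centered at this point. So it eventually lies in $\mathcal U$, and $e^{iyN}e^zF\in T_0$ for $y\gg0$. We take for $T_\tau$ the tame set of Lemma \ref{Lem:Ray}. \qed

\section{The strong topology and definable sets}\label{Sec05}

Let $Z\subset\check D$ be a locally closed affine subvariety. Embed $\mathcal X=\mathrm{toric}_\sigma\times Z$ as a closed subvariety of an affine space, and put $S=\tilde E_\sigma\cap\mathcal X$. This set has the form \eqref{Eqn:slit}. Here $\rho$ runs over the rays of $\sigma$, the subvariety $A_\rho$ is the toric divisor of $\rho$, and $B_\rho$ is the locus where $\rho$ satisfies Griffiths transversality.

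The part $S^\tau$ of $S$ over the torus orbit of $0_\tau$ is a locally closed subvariety, so the strong topology induces the ordinary one on it. We call $\dim\tau$ the \emph{depth} of its points. Topological terms refer to the strong topology unless we say otherwise, while $d$ denotes Euclidean distance.

\subsection{Closures and interiors}

Choose tuples of polynomials $f_\rho$ and $g_\rho$ with zero sets $A_\rho$ and $B_\rho$, and use maximum norms. For real $n\ge1$, put
\[
S_n=\{x\in\mathcal X:\ |x|\le n,\ \ \min(|g_\rho(x)|,\tfrac12)^n\le|f_\rho(x)|\ \text{ for all }\rho\}.
\]
These compact sets increase with $n$ and have union $S$. They form a \emph{definable family}, since the real exponential is definable. On $S^\tau$ each $f_\rho$ is either identically zero or nowhere zero. It follows that
\begin{equation}\label{Eqn:Nested}
S_{n+1}\cap S^\tau\ \text{ is a neighborhood of }\ S_n\cap S^\tau\ \text{ in }\ S^\tau.
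\end{equation}
The next description is essentially that of \cite[\S3.1]{KU09}.

\begin{lemma}\label{Lem:Limit}
The strong topology on $S$ is the inductive limit of the ordinary topologies on the $S_n$.
\end{lemma}

\begin{proof}
Consider an analytic map with image in $S$. Near a point of its source where $f_\rho=0$, the Nullstellensatz gives $|g_\rho|^k\le C|f_\rho|$. So $|g_\rho|^{k+1}\le|f_\rho|$ on a smaller neighborhood. Hence the map locally factors through some $S_n$.

Conversely, let $n$ be an integer and $x_0\in S_n$. Over a small ordinary neighborhood of $x_0$, introduce variables $t_{\rho ji}$ and impose the equations $g_{\rho,j}^n=\sum_it_{\rho ji}f_{\rho,i}$ for all $\rho$ with $f_\rho(x_0)=0$. The resulting analytic space maps into $S$. A compact neighborhood of $x_0$ in $S_n$ is the image of a compact subset of it, on which $|t|\le1$. So $S_n\to S$ is continuous.
\end{proof}

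Consequently, a sequence converges in $S$ if and only if it lies in some $S_n$ and converges in the ordinary sense. Moreover, in $S$ and in its locally closed subsets, sequentially closed sets are closed.

\begin{prop}\label{Prop:Interior}
The closure and the interior of a definable subset of $S$ are definable.
\end{prop}

\begin{proof}
It suffices to treat closures. If $A$ is definable, its sequential closure $A'$ is the union over real $n$ of the ordinary closures of $A\cap S_n$. So $A'$ is definable. We show that this operation stabilizes after finitely many steps.

Suppose $A'$ and $A$ agree in depth less than $k$. The points of depth less than $k$ form an open set, so all further iterates agree with $A$ there. In depth $k$, the set $A'$ already contains all limits of sequences of smaller depth. Thus in depth $k$ the set $A''$ is the ordinary closure of $A'$ within the strata, and $A'''$ agrees with $A''$ there. After $2\dim\sigma+2$ steps we reach a sequentially closed set, which is the closure of $A$.
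\end{proof}

\subsection{Injective charts}

Let $\cY=\Gamma\bs D_\Sigma$, with $\Gamma$ and $\Sigma$ as in Theorem \ref{Thm:Main}.

\begin{prop}\label{Prop:Charts}
Let $\mathcal V\subset S$ be definable and open. Let $\pi:\mathcal V\to\cY$ be a local homeomorphism which maps each $\mathcal V\cap S^\tau$ definably to the stratum $\Gamma^\tau\bs A(\tau)$. Then $\mathcal V$ is a finite union of definable open sets on which $\pi$ is injective.
\end{prop}

\begin{proof}
For $x\in\mathcal V$, let $n(x)$ be the least $n\ge1$ with $x\in S_n$. This function is lower semicontinuous. With the convention $d(x,\emptyset)=\infty$, define
\[
m(x)=n(x)+d\bigl(x,\,S_{n(x)+1}-\mathcal V\bigr)^{-1}.
\]
This definable function has two properties.
\begin{enumerate}
\item[(a)] It is bounded on every sequence converging in $\mathcal V$. Indeed, such a sequence lies in some $S_n$, and its limit is outside the compact set $S_{n+1}-\mathcal V$.
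\item[(b)] If $m(x_k)$ is bounded, a subsequence converges in $\mathcal V$. Indeed, a subsequence converges to some $x\in S$, and $x\in S_{n(x_k)+1}$ for large $k$. The bound on the second term of $m$ forces $x\in\mathcal V$.
\end{enumerate}

The fibers of $\pi$ are definable and discrete, hence finite. By definable triviality \cite[Chap.~9]{vdD98}, each stratum of $\cY$ has a finite definable stratification over whose pieces $\pi$ is trivial. Order the pieces by decreasing depth, and then by increasing dimension. This gives closed sets $\emptyset=\cY_0\subset\dots\subset\cY_s=\cY$ such that each $\cY_j-\cY_{j-1}$ is one piece. Put
\[
\mathcal V_j=\pi^{-1}(\cY_j),\qquad R_j=\mathcal V_j-\mathcal V_{j-1}.
\]
The set $R_j$ has constant depth and carries the ordinary topology. It is a finite union of sheets, each definable, open in $\mathcal V_j$, and mapped injectively by $\pi$. By induction it suffices to prove the following.

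\smallskip
\noindent\textit{Claim.} Let $C\subset\mathcal V_{j-1}$ be definable and relatively open, with $\pi|_C$ injective. Then $C$ lies in a definable, relatively open subset of $\mathcal V_j$ on which $\pi$ is injective.
\smallskip

Put $C'=\pi^{-1}(\pi(C))-C$. This definable set is open in $\mathcal V_{j-1}$, because $\pi|_C$ is an open embedding into $\cY_{j-1}$ and $\mathcal V$ is Hausdorff. So no sequence in one of $C,C'$ converges to a point of the other. Define
\[
O_1=\{x\in R_j:\ d(x,C\cap S_{n(x)+1})<d(x,C'\cap S_{n(x)+1})\}.
\]
If $x_k\in R_j$ converges to a point of $C$, the first distance tends to zero and the second stays away from zero. Hence $x_k\in O_1$ for large $k$. In the same way, a sequence converging to a point of $C'$ is eventually outside $O_1$.

Next define
\[
O_2=\{x\in O_1:\ m(x)<m(x')\text{ for all }x'\in O_1-\{x\}\text{ with }\pi(x')=\pi(x)\}.
\]
Clearly $\pi$ is injective on $O_2$. Suppose that $x_k\in R_j-O_2$ converges to $c\in C$. For large $k$ there is $x_k'\in O_1$ with
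\[
x_k'\ne x_k,\qquad \pi(x_k')=\pi(x_k),\qquad m(x'_k)\le m(x_k).
\]
By (a) and (b), we may assume that $x_k'$ converges to some $c'\in\mathcal V$. As $\cY$ is Hausdorff, $\pi(c')=\pi(c)$. Since $x_k'\in O_1$, the point $c'$ is not in $C'$. So $c'=c$, which contradicts the local injectivity of $\pi$ at $c$. Thus no sequence in $R_j-O_2$ converges to a point of $C$.

Finally, let $O_3$ be the interior of $O_2$ in $R_j$. Suppose that $x_k\in R_j-O_3$ converges to $c\in C$, inside some $S_n$. By \eqref{Eqn:Nested} there are points of $(R_j-O_2)\cap S_{n+1}$ within distance $1/k$ of $x_k$. They also converge to $c$, which we have just excluded. Therefore the complement of $C\cup O_3$ in $\mathcal V_j$ is sequentially closed, hence closed. The sets $C$ and $O_3$ have disjoint images, so $\pi$ is injective on $C\cup O_3$. This proves the claim.
\end{proof}

\section{Construction of the definable structure}\label{Sec06}

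\subsection{Slices of the period torsor}

A \emph{slice} for $\sigma$ is a smooth, locally closed, affine subvariety $Z\subset\check D$ such that the map $\sigma_\bC\times Z\to\check D$, $(a,F)\mapsto e^aF$, is \'etale. Moving a tame set into an arbitrary slice may require translations with unbounded real part, and these destroy tameness. We need slices for which this does not happen.

\begin{prop}\label{Prop:Slices}
There are finitely many slices $Z_\alpha$ and tame sets $T_\alpha\subset Z_\alpha\cap\tA(\sigma)$ whose images cover $\Gamma^\sigma\bs A(\sigma)$.
\end{prop}

\begin{proof}
It suffices to cover the image of a tame set $T$ with $\hat T\subset\omega\fS F_0$. Let $H=Z(\sigma)^\circ(\bC)$, and let $H_0$ be the stabilizer of $F_0$. By (S2), the orbit $\cO=HF_0$ contains $T$. The set $\hat T$ lies in the compact subset $\omega L(\bC)F_0$ of $\cO$.

Since $L$ is reductive, there is a real $L$-equivariant projection $\Gr^W_{-2}\fz_\bR\to\sigma_\bR$. It defines a homomorphism
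\[
p:U_2=\exp(W_{-2}\fz_\bC)\to\sigma_\bC
\]
which is invariant under conjugation by $H$. The Hodge circle of $F_0$ lies in $L$, so the projection kills all Hodge types except $(-1,-1)$. Hence $p$ is trivial on $U_2\cap H_0$. It follows that
\[
H/(\ker p)H_0\to H/U_2H_0
\]
is an algebraic $\sigma_\bC$-torsor. A torsor under a vector group is trivial over affine open sets. So $\cO$ is a finite union of $U_2$-stable Zariski open sets $\cO_a$, carrying regular maps $w_a:\cO_a\to\sigma_\bC$ with
\[
w_a(uF)=w_a(F)+p(u)\qquad(u\in U_2).
\]

Choose compact sets $K_a\subset\cO_a$ which together cover $\hat T$. Let $F\in T$ with $\hat F\in K_a$. By (S2), $F\in\cO_a$ and $\re w_a(F)=\re w_a(\hat F)$, which is bounded. The point $e^{-w_a(F)}F$ lies in $\{w_a=0\}$ and has the same image in $A(\sigma)$ as $F$. By (S1) its splitting is $e^{-\re w_a(F)}\hat F$. So these points form a tame set.

It remains to cover $\{w_a=0\}$ by finitely many slices. Cover it by affine open subsets of $\check D$ in which $\cO_a$ is closed, and extend $w_a$ to a regular map $\tilde w$ on each of them. Take the part of $\{\tilde w=0\}$ where the derivative of $\tilde w$ along $\sigma_\bC$ is invertible. This is a slice. It contains the points of $\{w_a=0\}$ in the given open set, since there the derivative is the identity.
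\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}(1)}

Let $\sigma$ run over representatives of $\Gamma\bs\Sigma$, and let $(Z,T)$ be one of the pairs from Proposition \ref{Prop:Slices}. Put $S=\tilde E_\sigma\cap(\mathrm{toric}_\sigma\times Z)$. As $Z$ is a slice, the action map $\sigma_\bC\times S\to\tilde E_\sigma$ is a local isomorphism. By Theorem \ref{Thm:KNU}, so is
\[
\pi:S\cap E_\sigma\to\Gamma\bs D_\Sigma;
\]
compare \cite[7.3.5]{KU09}.

Choose a compact parallelepiped $\Omega\subset\sigma_\bR$ whose translates by $\log\Gamma(\sigma)^{\mathrm{gp}}$ cover $\sigma_\bR$. Take $\mathcal U$ and $T_\tau$ from Theorem \ref{Thm:Reduction}, and enlarge the $T_\tau$ to semialgebraic tame sets. The map $\be$ is definable on $\{\re z\in\Omega\}$. Hence
\[
\{(\be(z)0_\tau,F)\in S:\ \tau\text{ a face of }\sigma,\ \re z\in\Omega,\ e^zF\in T_\tau\}
\]
is a definable subset of $S\cap E_\sigma$. Let $\mathcal V$ be its interior. It is definable by Proposition \ref{Prop:Interior}. It contains the open set $\mathcal U\cap S$, and therefore $\{0_\sigma\}\times T$. By the definition of the standard structure, $\pi$ maps $\mathcal V\cap S^\tau$ definably to $\Gamma^\tau\bs A(\tau)$.

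Proposition \ref{Prop:Charts} covers $\mathcal V$ by finitely many definable open sets on which $\pi$ is an open embedding. As $\sigma$ and $(Z,T)$ vary, we obtain finitely many charts, and they cover $\Gamma\bs D_\Sigma$. Each chart maps definably to each stratum. So the graph of a transition map is a finite union of fiber products of definable maps, and is definable. This gives an atlas inducing the standard structures. The same argument applies to the transition maps between any two such atlases, which proves uniqueness. \qed

\subsection{Proof of Theorem \ref{Thm:Main}(2)}

Cover $\ol B$ by finitely many coordinate polydisks, each relatively compact in a larger one, which meet $B$ in $(\Delta^*)^k\times\Delta^l$. The local monodromies are unipotent because $\Gamma$ is neat. A lift of $\Phi$ has the form
\[
\tilde\Phi(z,w)=\exp\Bigl(\sum_jz_jN_j\Bigr)\psi(e^{2\pi iz},w)
\]
with $\psi$ holomorphic on the larger polydisk. By \cite[Thm.~1.5]{BKT20}, the image of the strip $0\le\re z_j\le1$ is a tame set $T_0\subset D$.

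By part (1), it suffices to prove definability on each stratum of the polydisk. Fix $I\subset\{1,\dots,k\}$, and put $N_I=\sum_{j\in I}N_j$ and $z'=(z_j)_{j\notin I}$. On the part of the corresponding stratum which lies in $B'$, the map $\ol\Phi$ is represented by
\[
F(z',w)=\exp\Bigl(\sum_{j\notin I}z_jN_j\Bigr)\psi(0,e^{2\pi iz'},w)\in\tA(\tau).
\]
Here $\tau\in\Sigma$ is the unique cone with $N_I\in\tau^\circ$ for which $F(z',w)\in\tA(\tau)$. It is locally constant in $(z',w)$, because nearby points are assigned faces of $\tau$ containing $N_I$. It is therefore constant, since the complement of a proper analytic subset of the lifted stratum is connected.

On the strip, $F(z',w)$ is a definable function. Setting $z_j=iy$ for $j\in I$ exhibits $F(z',w)$ as the limit of an $N_I$-ray in $T_0$. By Lemma \ref{Lem:Ray}, these points lie in one tame subset of $\tA(\tau)$. So the induced map to $\Gamma^\tau\bs A(\tau)$ is definable. \qed

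\section{Mixed period domains}\label{Sec07}

We now prove Theorem \ref{Thm:Mixed}. In this section $W$ denotes the fixed weight filtration of the mixed period domain $D$, and $G$ is the group preserving $W$ and the graded polarizations. Cones are assumed admissible, and $M=M(\sigma)$ is the relative monodromy filtration. Theorem \ref{Thm:KNU} holds in this setting \cite[\S2.5]{KNU13}, and Section \ref{Sec05} makes no use of purity. We must supply the tame sets, Lemma \ref{Lem:Ray} and Theorem \ref{Thm:Reduction}.

\subsection{Tame sets}

For $F\in\tA(\sigma)$, the pair $(M,F)$ is a mixed Hodge structure, filtered by $W$, and the elements of $\sigma$ are morphisms of type $(-1,-1)$. Let $\hat F$ and $\hat Y(F)$ refer to this structure. Then (S1) and (S2) hold with $M$ in place of $W$. Write $F_w$ and $\sigma_w$ for the filtration and the cone induced on $\Gr^W_wV$. We call $T\subset\tA(\sigma)$ \emph{tame} if $\hat Y$ is bounded on $T$ and each set $\{F_w:F\in T\}\subset\tA(\sigma_w)$ is tame.

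For $N\in\sigma^\circ$, the kernel of $N$ on $\Gr^W_w\fg$ has $M$-weights at most $w$. Hence
\[
\fz\subset M_0\fg,\qquad\fz\cap W_{-1}\fg\subset M_{-1}\fg.
\]
Define $U$, $Y$ and $L$ as in Section \ref{Sec:Strata}, using gradings of $M$ which preserve $W$ and respect the graded polarizations. By the inclusions above, $\fl$ embeds as a Hodge substructure in the product of the corresponding algebras of the $\sigma_w$. So its Weil operator is again a Cartan involution. The description \eqref{Eqn:Tame} of tame sets follows as before, and they define the standard structures of \cite{BBKT24}. The proof of Proposition \ref{Prop:Slices} applies with $M$ in place of $W$.

\subsection{Limits of the splitting of $W$}

Write $s(F)$ for the grading of $W$ given by the $\mathfrak{sl}_2$-splitting of a point $F\in D$. We use the following results of Brosnan and Pearlstein \cite[\S2]{BP13}. Let $F\in\tA(\sigma)$, and let $N_1,\dots,N_n\in\sigma$ have sum in $\sigma^\circ$. As $y_n$ and all $y_j/y_{j+1}$ tend to infinity,
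\begin{equation}\label{Eqn:BP}
s\bigl(e^{i\sum y_jN_j}F\bigr)\longrightarrow Y(N_1,\dots,N_n;\hat Y(F)).
\end{equation}
The right side is Deligne's iterated grading of $W$, which is functorial in its arguments. For $n=1$ it commutes with $\hat Y(F)$, and it is also the limit of $s$ along any $N_1$-ray with limit $F$ coming from an admissible variation. Finally, $s$ is bounded on the image of a strip under the lifted period map of an admissible variation. Together with \cite{BKT20}, this says that the image of the strip is tame.

We deduce Lemma \ref{Lem:Ray} for rays of admissible variations. Suppose an $N$-ray with limit $F$ lies eventually in the tame set $T_0\subset D$. By the pure case, each $F_w$ lies in a tame set depending only on $T_0$. The grading $Y(N;\hat Y(F))$ lies in the compact closure of $s(T_0)$. Use it to identify $V_\bR$ with $\Gr^WV_\bR$. Since it commutes with $\hat Y(F)$, the latter becomes the direct sum of the shifted gradings $\hat Y(F_w)$. So $\hat Y(F)$ is bounded, as required.

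\subsection{Proof of Theorem \ref{Thm:Mixed}}

Let $\gamma(F)$ be the set of all limits \eqref{Eqn:BP}. In the mixed case $E^\sharp_{\sigma,\mathrm{val}}\to E^\sharp_\sigma$ is still proper and surjective, and the map from $E^\sharp_{\sigma,\mathrm{val}}$ to the space of $\mathrm{SL}_2$-orbits is continuous \cite[\S3]{KNU13}. The function $s$ and the projections to the graded pieces extend continuously to that space \cite[\S3.2]{KNU11}. As in Theorem \ref{Thm:CKS}, it follows that $\gamma(F)$ is compact. It also follows that, given open sets $\cN'\supset\gamma(F)$ and $\cN_w\supset\beta(F_w)$, the point $(0_\sigma,F)$ has a neighborhood in $E^\sharp_\sigma$ whose points $(\be(iy),F')$ satisfy
\[
s(e^{iy}F')\in\cN',\qquad(e^{iy}F')_w\in\cN_w\ \text{ for all }w.
\]

Let $F$ range over a tame set. By Proposition \ref{Prop:Compact}, we can choose the $\cN_w$ relatively compact and independent of $F$. Write $\hat Y(F)=uYu^{-1}$, with $u$ in a compact subset of $U(\bR)$. By functoriality of Deligne's grading, $\gamma(F)$ is the conjugate by $u$ of a fixed compact set. So we can also choose $\cN'$ bounded and independent of $F$. The displayed conditions then define a tame set $T_0\subset D$.

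With this $T_0$ and the mixed form of Lemma \ref{Lem:Ray}, the proof of Theorem \ref{Thm:Reduction} applies unchanged. All the inputs of Section \ref{Sec06} are now available, and its two proofs give Theorem \ref{Thm:Mixed}. \qed

\end{document}
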